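\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{blconj}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\psig}{\mathrm{P}\Sigma}
\newcommand{\opsig}{\mathrm{OP}\Sigma}

\title{The cohomology of the group of loops, from a single fold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jensen, McCammond and Meier
that determines the integral cohomology of the pure symmetric
automorphism group $\psig_n$ and of its outer quotient.  The argument
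works directly with reduced words and assumes no contractibility
theorem.
\end{abstract}

\maketitle

\section{Introduction}

The motions of a trivial $n$--component link in $3$--space that return
each oriented component to itself form a group $\psig_n$.  By work of
Dahm and Goldsmith \cite{Go81}, it is the group of automorphisms of
the free group $\F_n$ that preserve the conjugacy class of every basis
element.  Its quotient by the inner automorphisms is written
$\opsig_n$.  Collins found the cohomological dimension of $\psig_n$
\cite{Co89}, and Brownstein and Lee proposed a presentation of its
cohomology ring \cite{BrLe93}.  Jensen, McCammond and Meier confirmed
that presentation in \cite{JMM06}, by analyzing the equivariant
spectral sequence for the action of $\opsig_n$ on the
McCullough--Miller complex.  Griffin later gave a second computation,
valid for arbitrary free products, using a moduli space of cactus
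products \cite{Gr13}.  Both proofs rest on the long peak reduction
argument of McCullough and Miller \cite{McMi96}, which shows that
their complex is contractible.  (Griffin uses the based version from
\cite{CGJ05}.)

Here we start from the definition of the group.  Every planted forest
$f$ on $n$ vertices gives a free abelian subgroup $A_f$ of $\psig_n$,
and the cosets of these subgroups span a simplicial complex $Y_n$
(Section~\ref{sec:twists}).  We build $Y_n$ one vertex at a time.  The
last Stallings fold of an automorphism singles out a vertex of its
descending link, and the link retracts onto a cone with that apex.
Hence $Y_n$ is contractible (Section~\ref{sec:contract}).  It follows
quickly that the fundamental classes of the $A_f$ are a basis for the
homology of $\psig_n$ (Section~\ref{sec:ranks}), and this basis yields
both of the results of \cite{JMM06} stated below.  Throughout,
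$n\ge2$.

\begin{mainthm}
Each group $H^d(\opsig_n,\Z)$ is free abelian of finite rank, and
\[
\sum_{d\ge0}\operatorname{rk}H^d(\opsig_n,\Z)\,z^d=(1+nz)^{n-2}.
\]
\end{mainthm}

\begin{blconj}[The Brownstein--Lee Conjecture]
The ring $H^*(\psig_n,\Z)$ has Poincar\'e series $(1+nz)^{n-1}$.  As a
graded commutative ring it is presented by generators $\alpha^*_{ij}$
of degree one, for $i\ne j$, and the following relations, for distinct
$i,j,k$:
\begin{enumerate}
\item[(i)] $\alpha^*_{ij}\alpha^*_{ij}=0$;
\item[(ii)] $\alpha^*_{ij}\alpha^*_{ji}=0$;
\item[(iii)] $\alpha^*_{kj}\alpha^*_{ji}
   =(\alpha^*_{kj}-\alpha^*_{ij})\alpha^*_{ki}$.
\end{enumerate}
\end{blconj}

\begin{rem}
We assume only textbook material: Stallings folds, the number of
planted forests, and standard algebraic topology up to the K\"unneth
and Leray--Hirsch theorems.  The hypertree poset and the equivariant
spectral sequence do not appear.  Nor do we use the McCullough--Miller
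theorem, a presentation of $\psig_n$, or the low-dimensional
calculations of \cite{BrLe93}.
\end{rem}

\begin{rem}
The closest earlier work is Griffin's \cite{Gr13}.  The idea of
computing the homology from a union of tori indexed by forests is his,
and Theorem~\ref{thm:basis} carries it out inside the bar
construction.  Coset complexes come from Abels and Holz \cite{AbHo93}.
The \emph{statement} that $Y_n$ is contractible is a form of the based
McCullough--Miller theorem (see \cite{Gr13,ErZa25}), and our notions
of compatibility and carrying are adapted from \cite{McMi96}.  Adding
vertices in order of length goes back to Culler and Vogtmann
\cite{CuVo86}.  Lemma~\ref{lem:fold} adapts Heusener and Weidmann's
proof of Whitehead's cut vertex lemma \cite{HeWe19}; Wade applies
folds to generators of $\psig_n$ in \cite{Wa14}.  From \cite{JMM06} we
take the use of the Leray--Hirsch Theorem, which we run in the
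opposite direction, and the forest monomials of
Section~\ref{sec:ring}.  The step that appears to be new is
Lemma~\ref{lem:trim}, which lets a single cut vertex do the work of
peak reduction.  For a recent extension of the spectral sequence
method to right-angled Artin groups, see \cite{Ar26}.
\end{rem}

\section{Twists, forests and the complex $Y_n$}\label{sec:twists}

Fix a basis $x_1,\dots,x_n$ of $\F_n$, and put $[n]=\{1,\dots,n\}$ and
$V=\{0\}\cup[n]$.  Automorphisms are composed from right to left, and
all (co)homology is integral.

Let $g\in\psig_n$ and write $g(x_i)=w_ix_iw_i^{-1}$.  For $j\ne i$ let
$\alpha^*_{ij}(g)$ be the exponent sum of $x_j$ in $w_i$.  This is
well defined, since $w_i$ is unique up to right multiplication by
powers of $x_i$.  It is additive in $g$, since $\psig_n$ acts
trivially on the abelianization of $\F_n$.  The resulting classes
$\alpha^*_{ij}\in H^1(\psig_n)$ are dual to the usual generators
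$\alpha_{ij}$, where $\alpha_{ij}$ sends $x_i$ to $x_jx_ix_j^{-1}$ and
fixes the rest of the basis.

\begin{defn}
For $j\in[n]$, a \emph{$j$--twist} is an automorphism $v$ of the form
\[
v(x_j)=x_j,\qquad v(x_l)=x_j^{v_l}\,x_l\,x_j^{-v_l}\quad(l\ne j)
\]
with $v_l\in\Z$.  We set $v_0=0$ and regard $v$ as a function on
$V\setminus\{j\}$.  Composing $j$--twists adds these functions.  An
$i$--twist $u$ and a $j$--twist $v$ are \emph{compatible} if $i=j$, or
if
\begin{equation}\label{eq:compat}
\text{for every } l\in V\setminus\{i,j\},\qquad
u_l=u_j\quad\text{or}\quad v_l=v_i .
\end{equation}
Otherwise they \emph{cross}.  The identity is a $j$--twist for every
$j$, and it crosses nothing.
\end{defn}

Compatible twists commute.  This is clear if $i=j$.  If $i\ne j$, the
case $l=0$ of \eqref{eq:compat} lets us assume, by symmetry, that
$u_j=0$.  Then $u$ fixes $x_j$, so $uv$ and $vu$ agree on each $x_l$
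fixed by $u$.  For any other $l$ we have $v_l=v_i$, and both products
conjugate $x_l$ by $x_j^{v_i}x_i^{u_l}$.

A \emph{planted forest} $f$ is a forest with vertex set $[n]$ and a
chosen root in each component.  We write its edges as pairs $(i,j)$,
with $j$ the parent of $i$.  We write $l\prec j$ when $l$ is a proper
descendant of $j$; this order determines $f$.  Joining every root to
$0$ produces a tree $\hat f$ on $V$.

\begin{defn}
The forest $f$ \emph{carries} a $j$--twist $v$ if $v$ is constant on
each component of $\hat f-j$.  The subgroup of $\psig_n$ generated by
all the twists that $f$ carries is denoted $A_f$.
\end{defn}

Given distinct vertices $i,j,l$ of a tree, either $i$ fails to
separate $l$ from $j$, or $j$ fails to separate $l$ from $i$.  So the
twists carried by $f$ are pairwise compatible, and $A_f$ is abelian.
Each $a\in A_f$ is therefore a product $a^{(1)}\cdots a^{(n)}$, where
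$a^{(j)}$ is a $j$--twist carried by $f$.  We call these twists the
\emph{factors} of $a$.  The value of $a^{(j)}$ at $l\in[n]\setminus\{j\}$
is $\alpha^*_{lj}(a)$, so the factors depend only on $a$ and not on
$f$.

A $j$--twist carried by $f$ vanishes off the descendants of $j$ and is
freely determined by its values at the children of $j$.  Thus if $f$
has $d$ edges, the \emph{edge coordinates} $\alpha^*_{ij}$, one for
each edge $(i,j)$, identify $A_f$ with $\Z^d$, and
\begin{equation}\label{eq:vanish}
\alpha^*_{lj}\text{ vanishes on }A_f\text{ unless }l\prec j .
\end{equation}
For example, the path $3\prec2\prec1$ gives the copy of $\Z^2$ in
$\psig_3$ with basis $\{\alpha_{21}\alpha_{31},\ \alpha_{32}\}$.

\begin{lem}\label{lem:forest}
Let $\T$ be a set of pairwise compatible twists.  Declare $l\prec j$
when $v_l\ne0$ for some $j$--twist $v\in\T$.  Then $\prec$ is the
order of a planted forest, and this forest carries every member of
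$\T$.
\end{lem}

\begin{proof}
The case $l=0$ of \eqref{eq:compat} shows that $i\prec j$ and
$j\prec i$ cannot both hold.  Suppose $l\prec i\prec j$.  Then some
$i$--twist $u\in\T$ has $u_l\ne0=u_j$, so \eqref{eq:compat} gives
\begin{equation}\label{eq:inherit}
v_l=v_i\quad\text{for every $j$--twist }v\in\T .
\end{equation}
In particular $l\prec j$, and $\prec$ is a strict partial order.  If
$l\prec i$ and $l\prec j$ with $i\ne j$, as witnessed by $u$ and $v$,
then $u_j=u_l\ne0$ or $v_i=v_l\ne0$, so $i$ and $j$ are comparable.
The elements above any $l$ thus form a chain, which means that $\prec$
comes from a planted forest.  A $j$--twist in $\T$ vanishes off the
descendants of $j$ by definition, and by \eqref{eq:inherit} it is
constant on the subtree at each child of $j$.
\end{proof}

\begin{defn}
The simplicial complex $Y_n$ has vertex set $\psig_n$.  Its simplices
are the finite non-empty subsets of the cosets $A_fg$, where $f$ is a
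planted forest and $g\in\psig_n$.
\end{defn}

\section{Contracting the complex}\label{sec:contract}

The goal of this section is:

\begin{prop}\label{prop:contractible}
The complex $Y_n$ is contractible.
\end{prop}

We first record how twists change lengths.  The \emph{words of}
$g\in\psig_n$ are the $n$ reduced words $x_0\,g(x_i)\,x_0$, where
$x_0$ is an end marker fixed by all automorphisms.  For $j\in[n]$ let
$h_j(g)$ be the total number of letters $x_j^{\pm1}$ in these words.
The \emph{height} of $g$ is $h(g)=h_1(g)+\dots+h_n(g)$.

A \emph{$j$--gap} of $g$ is an occurrence, in one of its words, of a
subword $x_l^{\pm1}x_j^{m}x_{l'}^{\pm1}$ with $l,l'\in V\setminus\{j\}$
and $m\in\Z$.  We allow $m=0$.  Applying a $j$--twist $v$ changes the
exponent in this gap from $m$ to $m-v_l+v_{l'}$.  The new words are
reduced, because the exponent is unchanged when $l=l'$.  Hence
\begin{equation}\label{eq:gaps}
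h_j(vg)=\sum_{j\text{--gaps of }g}|m-v_l+v_{l'}|,
\qquad h_i(vg)=h_i(g)\quad(i\ne j).
\end{equation}
The factors of an element $a\in A_f$ commute, so to compute $h_j(ag)$
we may apply $a^{(j)}$ first.  The other factors then leave $h_j$
alone, and we obtain
\begin{equation}\label{eq:additive}
h(ag)=\sum_{j=1}^n h_j(a^{(j)}g).
\end{equation}

Let $W(g)$ be the graph on $V$ in which distinct indices $l,l'$ are
joined when $x_l^{\pm1}$ and $x_{l'}^{\pm1}$ are adjacent in some word
of $g$.  It is connected, because the $i$th word contains both $x_0$
and $x_i$.

\begin{lem}\label{lem:fold}
If $g\ne1$, then for some $k\in[n]$ there is a $k$--twist $q$ that is
constant on each component of $W(g)-k$ and satisfies $h(qg)<h(g)$.
\end{lem}

\begin{proof}
Write $g(x_i)=w_ix_iw_i^{-1}$ without cancellation.  Form a labelled
graph from $n$ paths that leave a base vertex $o$ and spell the $w_i$,
by attaching a loop labelled $x_i$ to the far end of the $i$th path.
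This graph has rank $n$, and it has more than one vertex because
$g\ne1$.

Now fold as in \cite{St83}: as long as possible, identify two edges
that leave a common vertex and read the same letter.  In the final
graph, reduced paths read reduced words.  Since the $g(x_i)$ generate
$\F_n$, that graph has a loop at $o$ labelled by each $x_i$, so it is
the $n$--petalled rose.  A fold either merges two vertices and
preserves the rank, or lowers the rank.  The rose has rank $n$, so all
our folds are of the first kind.  Just before the last fold we
therefore have a connected graph $\Gamma$ with two vertices $o,o'$ and
$n+1$ edges.  The original loops give $n$ loops of $\Gamma$, labelled
$x_1,\dots,x_n$.  The remaining edge $e$ runs from $o$ to $o'$, and
reads $x_k^\epsilon$ for some $k$ and some $\epsilon=\pm1$.

For $l\in[n]\setminus\{k\}$, put $q_l=0$ if the loop labelled $x_l$ is
at $o$, and $q_l=-\epsilon$ if it is at $o'$.  Each reduced word
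$g(x_i)$ is read along a closed path at $o$ in $\Gamma$.  Two adjacent
letters with indices other than $k$ are read along loops at the same
vertex, where we count $x_0$ as a loop at $o$.  So $q$ is constant on
the components of $W(g)-k$.

Each of these closed paths consists of loops at $o$ and excursions
across $e$.  The twist $q$ fixes the labels of the loops at $o$.  An
excursion reads $x_k^\epsilon wx_k^{-\epsilon}$, with $w$ a word in
the labels of the loops at $o'$, and $q$ sends this to $w$.  The paths
cover $\Gamma$, so there is at least one excursion, and $h(qg)<h(g)$.
\end{proof}

Fix $g$, $k$ and $q$ as in the lemma.  Let $v$ be a $j$--twist that
crosses $q$; in particular $j\ne k$.  The \emph{size} of $v$ is the
number of $l\in V\setminus\{j\}$ with $v_l\ne v_k$.  We \emph{trim}
$v$ by resetting its values to $v_k$ on the set
\[
S=\{\,l\in V\setminus\{k\} : q_l\ne q_j\,\},
\]
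and we call the resulting $j$--twist $v'$.  (If $0\in S$, a constant
must then be subtracted from all values to restore $v'_0=0$.  We
suppress it, since \eqref{eq:compat} and \eqref{eq:gaps} involve only
differences of values.)

\begin{exmp}
For $g=\alpha_{31}\in\psig_3$ the graph $W(g)$ is the path with
consecutive vertices $2,0,1,3$, and we may take $k=1$ and
$q=\alpha_{31}^{-1}$.  The $2$--twist $v=\alpha_{12}$ crosses $q$.
Here $S=\{3\}$ and $v'=\alpha_{12}\alpha_{32}$.  One finds
$h_2(vg)=7$ and $h_2(v'g)=5$.
\end{exmp}

\begin{lem}\label{lem:trim}
Let $v$ be a $j$--twist that crosses $q$.  Then:
\begin{enumerate}
\item[(a)] $v'$ is compatible with $q$;
\item[(b)] $h_j(v'g)<h_j(vg)$;
\item[(c)] if a twist $u$ is compatible with $v$ but crosses $v'$,
then $u$ crosses $q$ and has smaller size than $v$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By construction, each $l\notin\{j,k\}$ has $q_l=q_j$ or
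$v'_l=v'_k$.

(b) The set $S$ is a union of components of $W(g)-k$, and it does not
contain $j$.  So a $j$--gap with one of $l,l'$ in $S$ has $m=0$ and
has both $l,l'$ in $S\cup\{k\}$.  In \eqref{eq:gaps} such a gap
contributes $|v_l-v_{l'}|$ for $v$ and $0$ for $v'$.  All other gaps
contribute equally for $v$ and $v'$.  Since $v$ crosses $q$, it is not
constant on $S\cup\{k\}$.  This set spans a connected subgraph of
$W(g)$, because $W(g)$ is connected.  Some edge of that subgraph
therefore comes from a gap of the first kind with $v_l\ne v_{l'}$.

(c) Say $u$ is an $i$--twist.  As $u$ crosses $v'$, we have $i\ne j$,
and some $l\notin\{i,j\}$ satisfies $u_l\ne u_j$ and $v'_l\ne v'_i$.
Compatibility of $u$ with $v$ gives $v_l=v_i$.  Trimming can separate
these two equal values only if they differ from $v_k$ and exactly one
of $i,l$ lies in $S$.  It follows that $k\notin\{i,l\}$ and
$q_l\ne q_i$.  Since $v_k\ne v_i$, condition \eqref{eq:compat} for $u$
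and $v$ at the index $k$ gives $u_k=u_j$.  Hence $u_l\ne u_k$, and $u$
crosses $q$.

If $t$ is counted by the size of $u$, then $u_t\ne u_k=u_j$, so
\eqref{eq:compat} gives $v_t=v_i\ne v_k$.  Thus $t$ is counted by the
size of $v$.  The index $i$ is counted for $v$ and not for $u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:contractible}]
There are finitely many elements of each height, and the identity is
the unique lowest one.  List $\psig_n$ in order of non-decreasing
height, breaking ties arbitrarily, and build $Y_n$ by adding its
vertices in this order.  Adding $g\ne1$ attaches a cone along the
descending link of $g$, that is, the part of its link spanned by
earlier vertices.  It suffices to show that this finite complex is
contractible.

Let $K$ be the descending link, translated on the right by $g^{-1}$.
Its vertices are the $a\in\bigcup_fA_f$ for which $ag$ precedes $g$.
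By Lemma~\ref{lem:forest}, a set of vertices spans a simplex exactly
when all their factors are pairwise compatible.  The twist $q$ given
by Lemma~\ref{lem:fold} is a vertex of $K$.

Among the factors of the vertices of $K$, list those that cross $q$ in
order of non-decreasing size; say there are $N$ of them.  Let $K_s$ be
the full subcomplex on the vertices that have none of the first $s$ as
a factor.  Then $K_0=K$, while $K_N$ is a cone with apex $q$.  We show
that $K_{s-1}$ deformation retracts to $K_s$.

Let $v$ be the $s$th twist on the list.  If $v$ is a factor of a
vertex $a$ of $K_{s-1}$, let $r(a)$ be the result of replacing that
factor by $v'$.  For the other vertices put $r(a)=a$.  Consider a
simplex $\sigma$ of $K_{s-1}$ in which $v$ occurs as a factor.  Every
factor occurring in $\sigma$ is compatible with $v$, and none is a
twist of smaller size that crosses $q$.  By Lemma~\ref{lem:trim}(c)
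they are all compatible with $v'$, so $\sigma\cup r(\sigma)$ lies in a
single $A_f$.  If $r(a)\ne a$, then \eqref{eq:additive} and
Lemma~\ref{lem:trim}(b) give
\[
h(r(a)g)<h(ag)\le h(g).
\]
So $r(a)$ is a vertex of $K$, and by Lemma~\ref{lem:trim}(a) it lies
in $K_s$.  We conclude that $r$ is a simplicial retraction
$K_{s-1}\to K_s$, and that $\sigma\cup r(\sigma)$ is a simplex of
$K_{s-1}$ for every $\sigma$.  The straight-line homotopy from the
identity to $r$ finishes the proof.
\end{proof}

\section{Counting tori}\label{sec:ranks}

For a planted forest $f$ with $d$ edges, let $[A_f]\in H_d(\psig_n)$
be the image of a generator of $H_d(A_f)\cong\Z$.  List the planted
forests so that the number of pairs $l\prec j$ is non-decreasing.  If
the order of one forest is properly contained in the order of another,
then the first forest is listed earlier.

\begin{thm}\label{thm:basis}
The group $H_*(\psig_n)$ is free abelian, and the classes $[A_f]$ form
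a basis.
\end{thm}

\begin{proof}
Write $BG$ for the bar construction of a group $G$, the simplicial set
whose $p$--simplices are the tuples $[g_1|\cdots|g_p]$.  Put
\[
X=\bigcup_f BA_f\ \subset\ B\psig_n .
\]
The ordered chain complex of $Y_n$ has as basis the tuples
$(g_0,\dots,g_p)$, repetitions allowed, that lie in a common coset
$A_fg$.  Right multiplication by $\psig_n$ permutes this basis freely.
By Proposition~\ref{prop:contractible}, this subcomplex of the
standard resolution is itself a free resolution of $\Z$.  The map
$(g_0,\dots,g_p)\mapsto[g_0g_1^{-1}|\cdots|g_{p-1}g_p^{-1}]$
identifies its coinvariants with the chain complex of $X$.  So the
inclusion $X\subset B\psig_n$ is an isomorphism on homology.

We now assemble $X$ one forest at a time.  Let $X_{<f}$ be the union
of the $BA_{f'}$ with $f'$ earlier than $f$, and let
$X_{\le f}=X_{<f}\cup BA_f$.  Given a simplex
$\sigma=[a_1|\cdots|a_p]$ of $X$, apply Lemma~\ref{lem:forest} to the
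factors of its entries.  We get a forest $f(\sigma)$ with
$\sigma\in BA_{f(\sigma)}$, in which $l\prec j$ exactly when
$\alpha^*_{lj}$ is non-zero on some entry.  Whenever $\sigma\in BA_f$,
\eqref{eq:vanish} shows that the order of $f(\sigma)$ is contained in
that of $f$.  So $\sigma$ first appears at the stage $f(\sigma)$.
Moreover $f(\sigma)=f$ if and only if each edge coordinate of $f$ is
non-zero on some entry of $\sigma$.

If $f$ has $d$ edges, its edge coordinates identify $BA_f$ with
$(B\Z)^d$.  We have just seen that $BA_f\cap X_{<f}$ is the
subcomplex where at least one coordinate is the base point.  Excision
and the K\"unneth formula give
\[
H_*(X_{\le f},X_{<f})\cong H_*(B\Z,\mathrm{pt})^{\otimes d}.
\]
This is one copy of $\Z$, in degree $d$, generated by the image of the
fundamental class of $A_f$.  That class comes from $H_d(X_{\le f})$,
so the connecting homomorphism of the pair is zero.  Hence
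$H_*(X_{\le f})=H_*(X_{<f})\oplus\Z[A_f]$, and the theorem follows by
induction.
\end{proof}

There are $\binom{n-1}{d}n^d$ planted forests on $[n]$ with $d$ edges
\cite[Proposition~5.3.2]{Sta99}.  By universal coefficients,
$H^*(\psig_n)$ is the dual of $H_*(\psig_n)$.  It is therefore free
abelian, with Poincar\'e series $(1+nz)^{n-1}$.

\begin{proof}[Proof of the Main Theorem]
The extension $1\to\F_n\to\psig_n\to\opsig_n\to1$ gives a fiber bundle
of classifying spaces.  The Leray--Hirsch Theorem
\cite[Theorem~4D.1]{Ha02} applies to a bundle $F\to E\to B$ when each
$H^d(F)$ is free of finite rank and has a basis restricted from $E$.
It then gives an isomorphism of graded groups
$H^*(E)\cong H^*(B)\otimes H^*(F)$.

On the inner automorphism $x\mapsto wxw^{-1}$, the class
$\alpha^*_{ij}$ returns the exponent sum of $x_j$ in $w$.  Choosing
one $i\ne j$ for each $j$, we get classes that restrict to a basis of
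$H^1(\F_n)$.  Thus
\[
H^d(\psig_n)\cong H^d(\opsig_n)\oplus H^{d-1}(\opsig_n)^{\oplus n}.
\]
So $H^d(\opsig_n)$ is free abelian of finite rank, and the Poincar\'e
series of $\opsig_n$ is $(1+nz)^{n-1}/(1+nz)=(1+nz)^{n-2}$.
\end{proof}

\section{Presenting $H^*(\psig_n,\Z)$}\label{sec:ring}

It remains to identify the products.  Let $R$ be the graded
commutative ring presented in the Corollary.  For a planted forest
$f$, let $\mu_f\in R$ be the product, in some order, of the
$\alpha^*_{ij}$ over the edges $(i,j)$ of $f$.

\begin{lem}\label{lem:relations}
Relations {\rm(i)--(iii)} hold in $H^*(\psig_n)$.  The resulting map
$R\to H^*(\psig_n)$ takes the $\mu_f$ to a basis.
\end{lem}

\begin{proof}
Relation (i) holds because there is no torsion.  With the convention
$\alpha^*_{0j}=0$, relations (ii) and (iii) together are equivalent to
\[
(\alpha^*_{lj}-\alpha^*_{ij})(\alpha^*_{li}-\alpha^*_{ji})=0
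\qquad\text{for } l\in V\setminus\{i,j\}.
\]
By Theorem~\ref{thm:basis} it suffices to check this on each $A_f$.
There the first factor vanishes unless $j$ separates $l$ from $i$ in
$\hat f$, and the second vanishes unless $i$ separates $l$ from $j$.
These cannot both happen.

The value of $\mu_f$ on $[A_f]$ is $\pm1$.  By \eqref{eq:vanish}, its
value on $[A_{f'}]$ is zero unless the order of $f$ is contained in
that of $f'$.  The matrix of values is thus triangular with diagonal
entries $\pm1$.
\end{proof}

\begin{lem}\label{lem:span}
The $\mu_f$ span $R$ as an abelian group.
\end{lem}

\begin{proof}
First note that a cyclic product
$\alpha^*_{i_1i_2}\alpha^*_{i_2i_3}\cdots\alpha^*_{i_ti_1}$ on
distinct indices is zero.  For $t=2$ this is (ii).  For $t>2$,
relation (iii) turns the first two factors into a multiple of
$\alpha^*_{i_1i_3}$, so the product is a multiple of a shorter one.

The edgeless forest gives $\mu_f=1$, so it is enough to show that each
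$\mu_f\alpha^*_{kj}$ lies in the span.  We argue for all $f$ at once,
by induction on the sum of the depths of $k$ and $j$ in $f$.  If
$j\prec k$, then $\mu_f\alpha^*_{kj}$ contains a cyclic product and is
zero.  Assume $j\not\prec k$.  If $k$ is a root, then
$\mu_f\alpha^*_{kj}$ is, up to sign, the monomial of the forest
obtained by adding the edge $(k,j)$.  If the parent of $k$ is $j$,
then the product is zero by (i).  Otherwise $k$ has a parent $i\ne j$.
Let $f'$ be the forest in which the edge $(k,i)$ is replaced by
$(k,j)$.  Relation (iii) gives
\[
\mu_f\,\alpha^*_{kj}
 =\pm\mu_{f'}\,\alpha^*_{ji}\pm\mu_f\,\alpha^*_{ij}.
\]
Neither $i$ nor $j$ is a descendant of $k$, so each has the same depth
in $f'$ as in $f$.  Since $i$ has smaller depth than $k$, induction
applies to both terms.
\end{proof}

The map $R\to H^*(\psig_n)$ takes a spanning family to a basis, so it
is an isomorphism.  This proves the Corollary.

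\begin{thebibliography}{99}

\bibitem{AbHo93} H Abels, S Holz, \emph{Higher generation by
subgroups}, J. Algebra 160 (1993) 310--341.

\bibitem{Ar26} P Ardaiz Gal\'e, \emph{Cohomology of the pure symmetric
automorphisms of right-angled Artin groups}, arXiv:2604.13749.

\bibitem{BrLe93} A Brownstein, R Lee, \emph{Cohomology of the group of
motions of $n$ strings in $3$--space}, Contemp. Math. 150 (1993)
51--61.

\bibitem{CGJ05} Y Chen, H Glover, C Jensen, \emph{Proper actions of
automorphism groups of free products of finite groups}, Internat. J.
Algebra Comput. 15 (2005) 255--272.

\bibitem{Co89} D\,J Collins, \emph{Cohomological dimension and
symmetric automorphisms of a free group}, Comment. Math. Helv. 64
(1989) 44--61.

\bibitem{CuVo86} M Culler, K Vogtmann, \emph{Moduli of graphs and
automorphisms of free groups}, Invent. Math. 84 (1986) 91--119.

\bibitem{ErZa25} M Ershov, M\,C\,B Zaremsky, \emph{Dense and empty
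BNSR-invariants of the McCool groups}, arXiv:2505.18826.

\bibitem{Go81} D\,L Goldsmith, \emph{The theory of motion groups},
Michigan Math. J. 28 (1981) 3--17.

\bibitem{Gr13} J Griffin, \emph{Diagonal complexes and the integral
homology of the automorphism group of a free product}, Proc. London
Math. Soc. 106 (2013) 1087--1120; arXiv:1011.6038.

\bibitem{Ha02} A Hatcher, \emph{Algebraic topology}, Cambridge
University Press (2002).

\bibitem{HeWe19} M Heusener, R Weidmann, \emph{A remark on Whitehead's
cut-vertex lemma}, J. Group Theory 22 (2019) 15--21.

\bibitem{JMM06} C Jensen, J McCammond, J Meier, \emph{The integral
cohomology of the group of loops}, Geom. Topol. 10 (2006) 759--784;
arXiv:0903.0140.

\bibitem{McMi96} D McCullough, A Miller, \emph{Symmetric automorphisms
of free products}, Mem. Amer. Math. Soc. 122 (1996), no. 582.

\bibitem{St83} J\,R Stallings, \emph{Topology of finite graphs},
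Invent. Math. 71 (1983) 551--565.

\bibitem{Sta99} R\,P Stanley, \emph{Enumerative combinatorics, Volume
2}, Cambridge University Press (1999).

\bibitem{Wa14} R\,D Wade, \emph{Folding free-group automorphisms},
Q. J. Math. 65 (2014) 291--304; arXiv:1111.6794.

\end{thebibliography}

\end{document}
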